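# Uniqueness and sharp asymptotics for stationary Stefan profiles of the Giacomin–Lebowitz equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Masi, Presutti and Tsagkarogiannis constructed current-carrying stationary solutions of the Giacomin–Lebowitz equation on long intervals, and left uniqueness open. For kernels that decrease with distance, we prove that the Dirichlet problem with opposite stable data has exactly one solution on long intervals. With reservoir boundary conditions we prove existence and uniqueness for every length, as soon as one boundary value lies outside the coexistence interval. For all smooth kernels we obtain the Stefan limit with exact boundary values and the optimal error, including off-centre metastable interfaces. We also prove the bump conjecture of Colangeli, De Masi and Presutti, and deduce that our threshold for uniqueness is sharp. The main tool is a pointwise gradient bound that applies to non-monotone solutions.

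## 1. Setting and results

Let $\beta>1$, and let $J$ be an even Lipschitz probability density supported in $[-1,1]$. We use two further hypotheses, and say each time which is needed:

- **(S)** $J$ is smooth. This is the hypothesis of [DPT].
- **(M)** $J$ is nonincreasing on $[0,\infty)$. This holds for the kernels in [B1, B2, CDP].

Put
$$g(s)=\beta^{-1}\operatorname{artanh}s,\qquad \chi(s)=\frac1{g'(s)}=\beta(1-s^2),\qquad \phi(s)=\int_0^s(g(t)-t)\,dt .$$
The function $\phi$ is an even double well with minima at $\pm m_\beta$. We have $\chi\phi''=1-\chi$, which is positive exactly when $|s|>m^*:=\sqrt{1-1/\beta}$. A value $s\in(-1,1)$ is *stable* if $|s|>m_\beta$, and *metastable* if $m^*<|s|<m_\beta$.

A function $m$ on $[0,L]$ is extended to $\mathbb R$ as $\tilde m=m\circ\pi$, by one of two rules:

- **(N)** $\pi(x)=\operatorname{dist}(x,2L\mathbb Z)$, with $L\ge1$. This gives the Neumann kernel of [DPT].
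- **(R)** $\pi(x)$ is the point of $[0,L]$ nearest to $x$. This gives the reservoirs of [B1, B2, CDP].

Given $-1<m_-<m_+<1$, a *solution* is a pair $m\in C^1([0,L];(-1,1))$, $q\in\mathbb R$, with
$$m'=q+\chi(m)\,(J*\tilde m)'\ \text{ on }[0,L],\qquad m(0)=m_-,\quad m(L)=m_+ .\tag{1}$$
The differential equation is equivalent to
$$h'=q/\chi(m),\qquad\text{where } h:=g(m)-J*\tilde m .\tag{2}$$
The current is $-q$. It is *downhill* if $q>0$ and *uphill* if $q<0$. The case $m_->m_+$ follows by reflection. In the notation of [DPT], $L=2\ell/\epsilon$ and $q=-\epsilon j$.

Throughout, $\|\cdot\|$ is the sup norm, and $c,C$ are positive constants independent of $L$.

### Previous results

- De Masi, Presutti and Tsagkarogiannis [DPT, Theorems 2.1–2.3] treat (N) for large $L$, prescribing the current and the interface position. They construct solutions converging to the stationary Stefan profile. Their proof gives an error $O(L^{-1}\log L)$ from a matched profile, and Dirichlet data are attained only in the limit. Monotonicity and the metastable case are obtained only for antisymmetric profiles. Uniqueness is explicitly left open.
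- Mourragui and Orlandi [MO] prove uniqueness of the stationary profile for sufficiently small $\beta$.
- Boccagna proves existence under (R) for large $L$ in two cases: both data in $(m^*,1)$ [B1], and antisymmetric metastable data [B2]. In the latter case he also states an $O(1/L)$ approximation, and suggests that uniqueness fails.
- Colangeli, De Masi and Presutti observe uphill currents numerically. They explain them by a boundary layer, the *bump*, whose existence they conjecture [CDP, Section 8].

I know of no earlier uniqueness theorem for (1) at $\beta>1$, and of no proof of the bump conjecture.

Uniqueness should be asked for the Dirichlet problem. When the current and the zero of $h$ are prescribed instead, Theorems 2.1 and 2.3 of [DPT] already give two different solutions.

### The Stefan profile

The only model-specific result we import concerns the instanton; see [DOPT] and [P, Chapter 8]. Under (S) there is a smooth, odd, strictly increasing $\bar m$ with
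$$g(\bar m)=J*\bar m,\qquad |\bar m(x)-m_\beta\operatorname{sgn}x|+\bar m'(x)\le Ce^{-c|x|}.$$
Every solution of this equation with limits $\pm m_\beta$ at $\pm\infty$ is a translate of $\bar m$. Note that $\bar m'=\chi(\bar m)J*\bar m'>0$.

Let $\Psi(s)=\int_{m_\beta}^s(1-\chi)$ for $s>m^*$, and $\Psi(-s)=-\Psi(s)$. Suppose that $m_-<0<m_+$ are both stable or both metastable. Put
$$Q=\Psi(m_+)-\Psi(m_-),\qquad r_0=-\Psi(m_-)/Q\in(0,1).$$
Then $Q>0$ in the stable case and $Q<0$ in the metastable case.

The Stefan profile $u$ on $[0,1]$ is defined by $\Psi(u(r))=Q(r-r_0)$, with $u<-m^*$ for $r<r_0$ and $u>m^*$ for $r>r_0$. It jumps from $-m_\beta$ to $m_\beta$ at $r_0$. Elsewhere,
$$(1-\chi(u))u'=Q,\qquad (\phi'(u))'=Q/\chi(u).$$
The functions $\chi(u)$, $\phi'(u)$ and $f(r):=u(r)-m_\beta\operatorname{sgn}(r-r_0)$ are Lipschitz on $[0,1]$, with $f(r_0)=0$ and $\max\chi(u)<1$. Define
$$M_z(x)=\bar m(x-z)+f(x/L).$$

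### New results

**Theorem 1 (sharp Stefan limit and uniqueness).** *Assume (S), and either (N) or (R). Let $m_-<0<m_+$ be both stable or both metastable.*

*(a) There are $\delta,C,L_0>0$, locally uniform in $m_\pm$, such that for $L\ge L_0$ exactly one solution of (1) satisfies*
$$\|m-M_z\|+|z/L-r_0|\le\delta\quad\text{for some }z.\tag{3}$$
*For this solution and a suitable $z$,*
$$\|m-M_z\|+\|h-\phi'(u(\cdot/L))\|+|z/L-r_0|+|Lq-Q|\le C/L.\tag{4}$$
*For stable data, $m'>0$. Under (N), the order $1/L$ for $\|m-M_z\|$ cannot be improved.*

*(b) If the data are stable and (M) also holds, then for all large $L$ problem (1) has no other solution.*

Part (b) assumes nothing about the shape of the competing solutions or about their currents. Part (a) also yields the solutions of [DPT] with prescribed current and interface position, now with error $O(1/L)$; see the end of Section 4.

**Theorem 2 (every length).** *Assume (M), $m_-<m_+$ and $\max(|m_-|,|m_+|)\ge m_\beta$.*

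*(a) Under (R), problem (1) has exactly one solution for every $L>0$. It satisfies $m'\ge q>0$, and $q$ is strictly decreasing in $L$.*

*(b) Under (N), problem (1) has a solution with $m'\ge q>0$ for every $L\ge1$.*

A *bump* with boundary value $\mu$ is a continuous, nondecreasing, nonconstant $B:\mathbb R\to(-1,1)$ such that $B=\mu$ on $(-\infty,0]$ and $g(B)-J*B$ is constant on $[0,\infty)$. The conjecture of [CDP] is that a bump exists for $\mu\in(-m_\beta,m^*)$, and does not exist for $\mu\in[m^*,m_\beta)$.

**Theorem 3 (bumps and non-uniqueness).** *Assume (M) and (R).*

*(a) A bump exists if and only if $-m_\beta<\mu<m^*$, and it is then unique. Its limit $b(\mu)$ at $+\infty$ is the unique root in $(m^*,m_\beta)$ of*
$$\phi(b)-\phi(\mu)=\phi'(b)(b-\mu).$$
*In particular $b(\mu)$ does not depend on $J$. Moreover $b(\mu)>|\mu|$.*

*(b) Let $-m_\beta<m_-<m^*<m_+$. Let $B$ be the bump with boundary value $m_-$, and $b=b(m_-)$. Put $Q=\Psi(m_+)-\Psi(b)$, and define $u>m^*$ by $\Psi(u(r))=\Psi(b)+Qr$. For large $L$, problem (1) has a solution with*
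$$\|m-B-u(\cdot/L)+b\|+|Lq-Q|\le C/L .$$

*(c) If $m_\pm=\pm\mu$ with $m^*<\mu<m_\beta$, then for large $L$ there are at least two uphill solutions. There are at least three if (S) holds. Thus $m_\beta$ cannot be replaced by a smaller number in Theorem 2(a).*

We do not prove global uniqueness without (M), uniqueness under (N) for short intervals, or dynamical stability.

The gradient bound of Section 2 is a nonlocal analogue of Modica's estimate [M], though its proof is different. Lemma 7 adapts the method of moving planes [GNN]. The identity in Lemma 4(i) is standard for nonlocal fronts [BFRW]. Section 4 uses the usual ground-state identity and the usual compactness approach to uniform invertibility.

## 2. A gradient bound

In this section and the next we assume (M). Then $J>0$ near $0$. Put $K=-J'\ge0$ on $(0,1)$. For bounded continuous $v$,
$$(J*v)'(x)=\int_0^1K(r)\,[v(x+r)-v(x-r)]\,dr,\qquad \int_0^1K=J(0),\quad\int_0^12rK(r)\,dr=1.\tag{5}$$

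**Lemma 4.** *Let $U$ be Lipschitz and nondecreasing on $\mathbb R$, with limits $-1<\alpha<\gamma<1$ at $\mp\infty$.*

*(i) If $g(U)-J*U$ equals a constant $h$ a.e. on $\{U'>0\}$, then $\phi(\gamma)-\phi(\alpha)=h(\gamma-\alpha)$.*

*(ii) If $g(U)-J*U$ is constant on an interval $I$ on which $U$ is not constant, then $U'>0$ on $I$.*

*(iii) Suppose $U$ is $C^1$ on a compact interval $I$, with $U'>0$ and $U'\ge\kappa J*U'$ there, for some $\kappa>1$. Then $|I|\le\kappa/(\kappa-1)$.*

*Proof.* (i) Let $\Theta(t)=\int_{-\infty}^tJ$. Then $J*U=\alpha+\Theta*U'$ and $\Theta(t)+\Theta(-t)=1$. Hence
$$\int U'\,J*U=\alpha(\gamma-\alpha)+\tfrac12(\gamma-\alpha)^2=\tfrac12(\gamma^2-\alpha^2).$$
Now multiply the equation by $U'$ and integrate.

(ii) On $I$ the function $U$ is $C^1$ and $U'=\chi(U)J*U'$. So the zero set of $U'$ is both open and closed in $I$.

(iii) Divide by $U'$, integrate, symmetrize, and use $t+1/t\ge2$:
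$$|I|\ge\kappa\iint_{I\times I}J(x-y)\frac{U'(y)}{U'(x)}\,dx\,dy\ge\kappa\iint_{I\times I}J(x-y)\,dx\,dy\ge\kappa(|I|-1).\qquad\square$$

The key observation is that (1) becomes order preserving when the slope is regarded as a function of the value of $m$.

**Lemma 5.** *Fix $-1<a_-<a_+<1$. For each $q>0$ there is a continuous function $W_q:[a_-,a_+]\to[q,q+2\beta J(0)]$, strictly increasing in $q$, with the following properties. Put*
$$X_q(s)=\int_{a_-}^s\frac{dt}{W_q(t)},\qquad \ell_q=X_q(a_+).$$
*Let $U_q=X_q^{-1}$ on $[0,\ell_q]$, extended by $a_-$ on the left and by $a_+$ on the right.*

*(i) $U_q'=q+\chi(U_q)(J*U_q)'$ on $[0,\ell_q]$.*

*(ii) Let $v:\mathbb R\to[a_-,a_+]$ be Lipschitz, with $v'\le q+\chi(v)[(J*v)']_+$ a.e. Then $v'\le W_q(v)$ a.e. Moreover, for all $x$ and all $r\ge0$, with $\xi=X_q(v(x))$,*
$$v(x+r)\le U_q(\xi+r),\qquad v(x-r)\ge U_q(\xi-r).\tag{6}$$

*Proof.* For a bounded measurable $W\ge q$, define $X_W$ and $U_W$ in the same way. Set
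$$TW(s)=\chi(s)\,(J*U_W)'(X_W(s))=\chi(s)\int_{a_-}^{a_+}J\Big(\int_t^s\frac{d\sigma}{W(\sigma)}\Big)dt .$$
The function $TW$ is continuous, and $0\le TW\le\beta J(0)(a_+-a_-)$. By (M), the map $T$ is order preserving.

Start from $W^0=q+\beta J(0)(a_+-a_-)$ and put $W^{k+1}=q+TW^k$. This sequence decreases to some $W_q\ge q$. Dominated convergence gives $W_q=q+TW_q$. So $W_q$ is continuous and (i) holds. Induction on $k$ gives $W_{q'}\ge W_q+q'-q$ for $q'>q$.

For (ii), formula (5) gives $v'\le W^0$. Suppose $v'\le W(v)$ a.e. for a continuous $W\ge q$. Then $(X_W\circ v)'\le1$ a.e., which gives (6) with $X_W,U_W$ in place of $X_q,U_q$. Since $K\ge0$, formula (5) yields
$$(J*v)'(x)\le(J*U_W)'(X_W(v(x))).$$
The right side is nonnegative. Hence $v'\le q+(TW)(v)$ a.e.

By induction $v'\le W^k(v)$ for all $k$. So $v'\le W_q(v)$, and (6) follows as before. $\square$

**Proposition 6.** *Let $v$ be Lipschitz on $\mathbb R$, with $\|v\|<1$ and*
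$$v'\le\chi(v)\,[(J*v)']_+\quad\text{a.e.}\tag{7}$$
*If $x<y$ and $v(x)<v(y)$, then $-m_\beta<v(x)<v(y)<m_\beta$.*

*In particular, if $g(v)-J*v$ is constant on $\mathbb R$ and $|v|\ge m_\beta$ at one point, then $v$ is constant.*

*Proof.* Choose $a\in(\max(\|v\|,m_\beta),1)$ and apply Lemma 5 on $[-a,a]$. For $q\le1$ the functions $U_q(X_q(v(x))+\cdot)$ are equi-Lipschitz. Along a sequence $q\to0$ they converge locally uniformly to a nondecreasing Lipschitz function $U$. By (6),
$$U(0)=v(x),\qquad U(y-x)\ge v(y).$$
So the limits $\alpha,\gamma$ of $U$ at $\mp\infty$ satisfy $\alpha<\gamma$.

Where $|U_q|<a$, the derivative of $g(U_q)-J*U_q$ is $q/\chi(U_q)\le q/\chi(a)$. Hence $g(U)-J*U$ equals a constant $h$ on the interval $I=\{|U|<a\}$. Approaching the endpoints of $I$ and using $\alpha\le J*U\le\gamma$, we get $\phi'(\gamma)\le h\le\phi'(\alpha)$. By Lemma 4(i),
$$\phi'(\gamma)\le\frac{\phi(\gamma)-\phi(\alpha)}{\gamma-\alpha}\le\phi'(\alpha).$$

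If $\gamma>m_\beta$, then $\gamma$ is the unique global minimizer of $\phi(s)-\phi'(\gamma)s$. This contradicts the first inequality. Likewise $\alpha<-m_\beta$ contradicts the second.

Thus $-m_\beta\le\alpha<\gamma\le m_\beta$, and so $I=\mathbb R$. By Lemma 4(ii), $U$ is strictly increasing. Therefore $\alpha<v(x)<v(y)<\gamma$.

For the last assertion, apply the first to $v$ and to $v(-\,\cdot)$. $\square$

## 3. Proof of Theorem 2

**Lemma 7.** *Let $v$ be bounded and continuous on $\mathbb R$, and nondecreasing on $(-\infty,a]$ and on $[b,\infty)$, where $a<b$. Suppose that on $[a,b]$ it is $C^1$ and satisfies*
$$|v|<1,\qquad v\le v(b),\qquad v'=q+\chi(v)(J*v)',$$
*with $q>0$. Then $v'\ge q$ on $[a,b]$.*

*Proof.* Call $\lambda$ *good* if $v(x)\le v(y)$ whenever $x<y$ and $x+y\ge2\lambda$. The hypotheses give $v(x)\le v(y)$ whenever $x<y$ and $y\ge b$. So $b$ is good.

By continuity there is a smallest good $\lambda\in[a,b]$. By (5), $v'\ge q$ on $[\lambda,b]$. It remains to show that $\lambda=a$.

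Suppose $\lambda>a$. Then there are $x_n<y_n<b$ with $v(x_n)>v(y_n)$ and $x_n+y_n\to2\lambda$. Pass to subsequential limits $x\le y\le b$. The case $x=y=\lambda$ is impossible because $v'(\lambda)>0$. Hence $x<\lambda<y$ and $v(x)\ge v(y)$.

Replace $x$ by $\max(x,a)$. We now have $a\le x<y\le b$ and $v(x)\ge v(y)$, and the midpoint $\sigma=(x+y)/2$ is at least $\lambda$. By (M) and the goodness of $\lambda$,
$$J*v(y)-J*v(x)=\int_\sigma^\infty[J(t-y)-J(t-x)]\,[v(t)-v(2\sigma-t)]\,dt\ge0 .$$
So $g(v)-J*v$ is no larger at $y$ than at $x$. But its derivative on $[a,b]$ is $q/\chi(v)>0$, a contradiction. $\square$

### Existence, for both boundary rules

For $x\in[0,L]$ and $0\le r\le1$ we have
$$x-r\le\pi(x-r)\le\pi(x+r)\le x+r.\tag{8}$$
This is clear for (R). For (N) it follows from $\pi(x-r)=|x-r|$, $\pi(x+r)=\min(x+r,2L-x-r)$ and $L\ge1$.

Let $\mathcal C$ be the closed convex set of continuous nondecreasing functions on $[0,L]$ with endpoint values $m_\pm$. Put $\Delta=m_+-m_-$. For $m\in\mathcal C$ let $w_m=\chi(m)(J*\tilde m)'$. By (5) and (8), $0\le w_m\le2\beta J(0)$. Define
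$$A=\int_0^Lw_m,\qquad q=\frac{(\Delta-A)_+}{L},\qquad\tau=\frac{\Delta}{\max(A,\Delta)},\qquad Sm(x)=m_-+qx+\tau\int_0^xw_m .$$
The map $S$ is continuous from $\mathcal C$ to $\mathcal C$, and its image is equi-Lipschitz. By Schauder's theorem it has a fixed point, which satisfies $m'=q+\tau w_m$.

If $q=0$, then $\tilde m$ satisfies (7). Indeed, under (R) it is constant on each side of $[0,L]$. Under (N) the identity $\tilde m'=\tau\chi(\tilde m)(J*\tilde m)'$ extends to $\mathbb R$ by symmetry. Proposition 6 then gives $|m_\pm|<m_\beta$, contrary to the hypothesis.

Hence $q>0$ and $\tau=1$. So $m$ solves (1), and $m'\ge q$.

### Uniqueness under (R)

The map $m\mapsto-m(L-\cdot)$ preserves the equation and $q$. We may therefore assume $m_+\ge m_\beta$. Let $(m,q)$ be any solution.

If $q\le0$, then $\tilde m$ satisfies (7) and rises from $m_-$ to $m_+$. This contradicts Proposition 6, so $q>0$.

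It follows that $\tilde m(-\,\cdot)$ satisfies (7). By Proposition 6 it cannot rise from the value $m_+$. Hence $m\le m_+$, and Lemma 7 gives $m'\ge q$. In particular $m$ takes values in $[m_-,m_+]$.

Apply Lemma 5 on $[m_-,m_+]$ with this $q$. It gives $m'\le W_q(m)$ and
$$\tilde m(r)\le U_q(r),\qquad\tilde m(L+r)\ge U_q(\ell_q+r)\qquad(r\in\mathbb R).$$
Put $H=g(U_q)-J*U_q$. These inequalities imply $h(0)\ge H(0)$ and $h(L)\le H(\ell_q)$. Also $H(\ell_q)-H(0)=q\int_{m_-}^{m_+}ds/(\chi W_q)$. Therefore
$$0\ge[h(L)-h(0)]-[H(\ell_q)-H(0)]=q\int_0^L\frac1{\chi(m)}\Big(1-\frac{m'}{W_q(m)}\Big)dx .$$
The integrand is nonnegative, so $m'=W_q(m)$. Thus $m=U_q$ and $L=\ell_q$.

Since $\ell_q$ is strictly decreasing in $q$, the length $L$ determines $q$ and hence $m$. Moreover $q$ is strictly decreasing in $L$. $\square$

## 4. Proof of Theorem 1(a)

Hypothesis (M) is not used in this section.

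**Lemma 8.** *Let $I$ be $\mathbb R$ or $[0,\infty)$, and write $J_Iv(x)=\int_IJ(x-y)v(y)\,dy$. Let $p,w,V$ be bounded continuous functions on $I$. Assume that $\inf p>0$, that $p\le\kappa<1$ outside a bounded set, and that $w=pJ_Iw>0$. Then $w$ decays exponentially. If also*
$$V=p\,(J_IV+\eta),\qquad V(0)=0,$$
*for a constant $\eta$, then $\eta=0$ and $V=0$.*

*Proof.* A bounded solution of $v=pJ_Iv$ satisfies $|v(x)|\le\kappa\sup_{|y-x|\le1}|v(y)|$ for large $|x|$. By iteration it decays exponentially.

Multiply the equation for $V$ by $w/p$ and integrate. The symmetry of $J$ gives $\eta\int_Iw=0$. So $\eta=0$, and $V$ decays exponentially. Now
$$\frac12\iint_{I\times I}J(x-y)w(x)w(y)\Big(\frac Vw(x)-\frac Vw(y)\Big)^2dx\,dy=\int_I\frac{V^2}p-\int_IV\,J_IV=0 .$$
Since $J>0$ on some subinterval of $(0,1)$, the ratio $V/w$ is locally constant. It vanishes at $0$, so $V=0$. $\square$

### Step 1. Making the interface position an unknown

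Put $z_0=Lr_0$. Fix $\psi\in C_c^\infty(0,1)$ equal to $1$ near $r_0$. For $|d|\,\|\psi'\|\le\frac12$ let
$$\Phi_d(x)=x+dL\psi(x/L),\qquad \mathcal J_dn(x)=\int J(\Phi_d(x)-\Phi_d(y))\,\Phi_d'(y)\,\tilde n(y)\,dy .$$
The map $\Phi_d$ is a diffeomorphism of $[0,L]$. For large $L$ it is the identity outside $[1,L-1]$. So $n=m\circ\Phi_d$ gives $\mathcal J_dn=(J*\tilde m)\circ\Phi_d$ on $[0,L]$.

We use three properties of $\mathcal J_d$:

- $\mathcal J_d1=1$.
- Its kernel is supported in $|x-y|\le2$. The kernel and its first two $d$-derivatives are bounded uniformly in $L$, because $L|\psi(x/L)-\psi(y/L)|\le C|x-y|$.
- $\mathcal J_dn(x)$ does not depend on $d$ when $|x-z_0|\le cL$.

For $Z=(n,k,\theta,d)\in C[0,L]\times\mathbb R^3$ define
$$F(Z)=\Big(g(n)-\mathcal J_dn-k-\frac\theta L\int_{z_0}^x\frac{\Phi_d'}{\chi(n)}\,dy,\ \ n(0)-m_-,\ \ n(z_0),\ \ n(L)-m_+\Big).$$
By (2), the zeros of $F$ correspond exactly to the solutions $m=n\circ\Phi_d^{-1}$, $q=\theta/L$ of (1) that vanish at $z_0+Ld$.

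Put $n_0=M_{z_0}$ and $Z_0=(n_0,0,Q,0)$. We have $\|n_0\|\le1-c$. Hence $D^2F$ is bounded, uniformly in $L$, on a ball of fixed radius about $Z_0$.

### Step 2. The residual is $O(1/L)$

Abbreviate $\bar m=\bar m(x-z_0)$, $f=f(x/L)$, $u=u(x/L)$ and $s=m_\beta\operatorname{sgn}(x-z_0)$. The instanton equation and the Lipschitz bound on $f$ give
$$g(n_0)-\mathcal J_0n_0=g(\bar m+f)-g(\bar m)-f+O(1/L).$$
Replacing $\bar m$ by $s$ on the right costs at most
$$C|f|\,|\bar m-s|\le CL^{-1}|x-z_0|e^{-c|x-z_0|}\le C/L.$$
Since $g(s)=s$ and $s+f=u$, we obtain
$$g(n_0)-\mathcal J_0n_0=\phi'(u)+O(1/L).\tag{9}$$
Also $\int_0^L|n_0-u|\le C$, so $\frac QL\int_{z_0}^x\chi(n_0)^{-1}=\phi'(u)+O(1/L)$. The three scalar components of $F(Z_0)$ are exponentially small or zero. Thus $\|F(Z_0)\|\le C/L$.

### Step 3. The inverse of $DF(Z_0)$ is uniformly bounded

The operator $DF(Z_0)$ is a compact perturbation of the isomorphism that divides the first component by $\chi(n_0)$. It is therefore Fredholm of index zero, and it suffices to bound it from below.

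Suppose no uniform lower bound holds. Then along a sequence $L\to\infty$ there are unit vectors $(v,\dot k,\dot\theta,\dot d)$ whose images tend to zero. To obtain local uniformity in $m_\pm$, we allow the data to vary and converge along this sequence; the argument is unchanged.

The three properties of $\mathcal J_d$ give $\partial_d\mathcal J_dn_0|_{d=0}=O(1/L)$, since $n_0'=O(1/L)$ for $|x-z_0|\ge cL/2$. Therefore, uniformly on $[0,L]$,
$$v=\chi(n_0)\,(J*\tilde v+\eta)+o(1),\qquad v(0),\,v(z_0),\,v(L)\to0,\tag{10}$$
where
$$\eta(x)=\dot k+\frac1L\int_{z_0}^x\Big[\frac{\dot\theta+Q\dot d\,\psi'(y/L)}{\chi(n_0)}-\frac{Q\chi'(n_0)}{\chi(n_0)^2}\,v\Big]dy.\tag{11}$$
Pass to a subsequence along which $\dot k,\dot\theta,\dot d$ converge, and keep the same names for their limits. We may also assume that $\eta(Lr)\to\eta_*(r)$ uniformly on $[0,1]$.

By (10), the functions $\tilde v$ are within $o(1)$ of an equi-Lipschitz family. So any sequence of their translates has a locally uniformly convergent subsequence. We identify the possible limits.

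*At the interface.* A limit $V$ of $\tilde v(z_0+\cdot)$ satisfies $V=\chi(\bar m)(J*V+\eta_*(r_0))$ and $V(0)=0$. Lemma 8 with $w=\bar m'$ gives $V=0$ and $\eta_*(r_0)=0$.

*Away from the interface.* Put $v_*=\chi(u)\eta_*/(1-\chi(u))$. Let $x_L\in[0,L]$ satisfy $|x_L-z_0|\to\infty$ and $x_L/L\to r$. Along a subsequence, $[0,L]-x_L$ converges to a line or half-line $I$, and $\tilde v(x_L+\cdot)$ converges to some $V$. On $I$,
$$V-v_*(r)=\chi(u(r))\,J*(V-v_*(r)).$$
Under either boundary rule, $V(\mathbb R)=V(I)$. Since $\chi(u(r))<1$, taking suprema gives $V\equiv v_*(r)$.

Together these two cases show that $\|v-v_*(\cdot/L)\|\to0$. By (10),
$$\eta_*(0)=\eta_*(r_0)=\eta_*(1)=0 .$$
Pass to the limit in (11) and use $u'=Q/(1-\chi(u))$. The Lipschitz function $\chi(u)\eta_*$ then satisfies
$$(\chi(u)\eta_*)'=\dot\theta+Q\dot d\,\psi'\quad\text{a.e.}\tag{12}$$
Integration over $[0,1]$ gives $\dot\theta=0$. Integration over $[0,r_0]$ then gives $\dot d=0$, because $Q\neq0$. Hence $\eta_*=0$, $\dot k=0$ and $\|v\|\to0$. This contradicts the normalization.

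### Step 4. Existence and uniqueness in the class (3)

By Steps 1–3, for large $L$ the map $Z\mapsto Z-DF(Z_0)^{-1}F(Z)$ is a $\frac12$-contraction of a ball about $Z_0$. The radius $\rho$ of this ball does not depend on $L$. So $F$ has exactly one zero in the ball, and this zero is within $C/L$ of $Z_0$.

We also have
$$\|M_{z_0+Ld}\circ\Phi_d-n_0\|\le C|d|+C/L.\tag{13}$$
Indeed, the two instanton terms coincide for $|x-z_0|\le cL$. Elsewhere both are exponentially close to the same one of $\pm m_\beta$. The two $f$ terms differ by $O(|d|)$. Estimate (4), with $z=z_0+Ld$, follows from (9) and (13).

Conversely, let a solution satisfy (3), and put $\delta'=\delta+1/L$. Since $\bar m'(0)>0$, the function $m$ has a zero $z'$ with $|z'-z|\le C\delta'$. Put $d=z'/L-r_0$. Then
$$Z=(n,k,\theta,d):=(m\circ\Phi_d,\ h(z'),\ Lq,\ d)$$
is a zero of $F$, and (13) gives $\|n-n_0\|+|d|\le C\delta'$.

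Evaluate the first component of $F(Z)=0$ at $z_0$ and at $L$, and use Step 2. This gives $|k|+|\theta-Q|\le C\delta'$. For small $\delta$ and large $L$, the point $Z$ therefore lies in the ball of radius $\rho$. This proves uniqueness in the class (3).

### Step 5. Optimality and monotonicity

By (1) and (4), $m'(z+\cdot)\to\bar m'$ locally uniformly. Also $m'=O(1/L)$ at distance at least $cL$ from $z$.

Under (N), we have $\tilde m'=q\operatorname{sgn}+\chi(\tilde m)J*\tilde m'$ a.e. on $(-L,L)$. On $[-z/2,z/2]$ the ratio $\tilde m'/q$ is bounded. Moreover $\chi(\tilde m)\to\chi_-:=\chi(m_-)<1$ locally uniformly. Iterating the equation gives, uniformly for $0<x\le1$,
$$\frac{m'(x)}q\longrightarrow\omega(x):=1+\sum_{j\ge1}\chi_-^j\int_{-x}^xJ^{*j}\ \ge1.\tag{14}$$
The analogous statement holds at $L$.

Now $\omega(0+)=1$, whereas $M_z'/q\to1/(1-\chi_-)>1$ on $[0,1]$. Integrating over a small fixed interval $[0,x]$ gives $\|m-M_z\|\ge c/L$. This holds for every $z$ allowed in (3), and proves optimality.

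Let the data be stable, so that $q>0$. Fix $R$ such that $\chi(m)<1$ for $|x-z|\ge R$. For large $L$ we have $m'>0$ on $[z-R,z+R]$. Under (N), (14) also gives $m'>0$ on $[0,1]\cup[L-1,L]$.

Suppose $m'$ had a nonpositive minimum, at a point $x$. Then $\chi(m(x))<1$, and under either rule
$$m'(x)=q+\chi(m(x))\int_0^LJ(x-y)m'(y)\,dy\ge q+\chi(m(x))\,m'(x).$$
This forces $m'(x)>0$, a contradiction. Theorem 1(a) is proved. $\square$

**Prescribed current and interface position.** The map $(m_-,m_+)\mapsto(Q,r_0)$ is a local diffeomorphism, since $\Psi(m_-)=-Qr_0$ and $\Psi(m_+)=Q(1-r_0)$. By (4), the map $(m_-,m_+)\mapsto(Lq,h^{-1}(0)/L)$ differs from it by $O(1/L)$, locally uniformly. The second map is continuous, by compactness and the uniqueness just proved.

By Brouwer's theorem, changing $m_\pm$ by $O(1/L)$ produces a solution with $q=Q/L$ and $h(Lr_0)=0$ exactly. This is the formulation of [DPT].

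## 5. Proof of Theorem 1(b)

Under (R), the claim follows from Theorem 2(a). Under (N), take any sequence of solutions with $L\to\infty$. By Theorem 1(a), it suffices to show that they eventually satisfy (3).

**Step 1. Local equilibrium.** The field $h$ is monotone by (2), and its boundary values are bounded. Hence $\|h\|\le C$. It follows that $\chi(m)\ge c$, $|q|\le C/L$ and $\|m'\|\le C$.

On $\mathbb R$ we have $g(\tilde m)-J*\tilde m=\tilde h$, and $\tilde h$ has Lipschitz constant $O(1/L)$. So every sequence of translates of $\tilde m$ has a subsequence converging locally uniformly to some $v$ with $g(v)-J*v$ constant. By Proposition 6, $v$ is constant if $|v(0)|\ge m_\beta$. Therefore
$$\sup\big\{|h(x)-\phi'(m(x))|:\ |m(x)|\ge m_\beta\big\}\to0.\tag{15}$$

**Step 2. The macroscopic profile.** By (15), $h(0)\to\phi'(m_-)<0$ and $h(L)\to\phi'(m_+)>0$. Thus $q\ge c/L$.

Let $x_-$ be the first point where $m=-m_\beta$, and $x_+$ the last point where $m=m_\beta$. Then $x_-<x_+$, and (15) gives $h(x_\pm)\to0$. Since $h'\ge c/L$, we get $x_+-x_-=o(L)$. Also $h=o(1)$ on $[x_-,x_+]$, so (15) gives $|m|\le m_\beta+o(1)$ there.

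Let $\nu$ be the inverse of $\phi'$ on $(m^*,1)$. On $[x_+,L]$, (15) gives $m=\nu(h)+o(1)$. Since $(\Psi\circ\nu)'=\chi\circ\nu$, equation (2) gives $\frac d{dx}\Psi(\nu(h))=q(1+o(1))$. The same argument applies on $[0,x_-]$. Hence
$$\Psi(m(x))=q(x-x_\pm)+o(1)$$
on $[x_+,L]$ and on $[0,x_-]$ respectively. Evaluating at $0$ and $L$ shows that $Lq\to Q$ and $x_\pm/L\to r_0$. On the same two intervals we thus have, uniformly,
$$m(x)=\pm m_\beta+f(x/L)+o(1).\tag{16}$$

**Step 3. Monotonicity.** Put $\kappa=\chi(m_\beta)<1$. By (5) and (8), for $x\in[x_+,L]$,
$$m'(x)\ge q-\kappa\sup\big\{[-m'(y)]_+:\ y\in[0,L],\ |y-x|\le1\big\}.$$
Iteration gives $[-m'(x)]_+\le C\kappa^{x-x_+}$, and then $m'(x)\ge q-C\kappa^{x-x_+}$. So $m'>0$ on $[x_++C\log L,\,L]$. Likewise $m'>0$ on $[0,\,x_--C\log L]$.

On $[0,\,x_++C\log L]$ we have $m\le m_\beta+o(1)$, while $m(L-1)\to m_+>m_\beta$. Hence $m\le m(L-1)$ on $[1,L-1]$.

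On $[1,L-1]$ the convolution does not depend on the extension rule. Lemma 7 therefore applies there to the constant extension of $m$. We conclude that $m'>0$ on all of $[0,L]$.

**Step 4. The interface.** Let $z\in(x_-,x_+)$ be the zero of $m$. Any limit $U$ of $m(z+\cdot)$ is nondecreasing, with $U(0)=0$ and $g(U)=J*U$.

Since $\chi(0)=\beta>1$, Lemma 4(iii) applied to $m$ excludes $U\equiv0$. By Lemma 4(ii), $U$ is strictly increasing. Its limits at infinity are zeros of $\phi'$, so they equal $\pm m_\beta$. Thus $U=\bar m$.

It follows that $|x_\pm-z|\to\infty$. By monotonicity, $m-\bar m(\cdot-z)\to0$ uniformly on $[x_-,x_+]$. On that interval $f(\cdot/L)=o(1)$. Together with (16), this gives $\|m-M_z\|\to0$ and $z/L\to r_0$. So (3) holds for large $L$. $\square$

## 6. Proof of Theorem 3

### Part (a)

**Necessity and the limit value.** Let $B$ be a bump, with limit $b$ at $+\infty$. Then $b<1$, because $g(B)$ is bounded. The constant value of $g(B)-J*B$ is $\phi'(b)$. Also $B'>0$ on $[0,\infty)$ by Lemma 4(ii), and $\mu>-m_\beta$ by Proposition 6.

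Lemma 4(i) gives $G(b)=0$, where
$$G(s)=\phi(s)-\phi(\mu)-\phi'(s)(s-\mu)=\int_\mu^s(\phi'(t)-\phi'(s))\,dt .$$
So $\phi'$ is not increasing on $[\mu,b]$. This forces $\mu<m^*$ and $b>-m^*$. Lemma 4(iii) excludes $|b|<m^*$. Hence $b\ge m^*$.

For $-m_\beta<\mu<m^*$, the function $G$ has the following properties:

- $G'(s)=-\phi''(s)(s-\mu)<0$ for $s>m^*$.
- $G(m^*)>0$, because $\phi'>\phi'(m^*)$ on $[-m_\beta,m^*)$.
- $G(m_\beta)=\phi(m_\beta)-\phi(\mu)<0$.

So $G$ has exactly one root in $[m^*,1)$, and this root lies in $(m^*,m_\beta)$. Since $\phi'(b)<0$, the equation $G(b)=0$ gives $\phi(b)<\phi(|\mu|)$. Hence $b>|\mu|$.

**Existence.** Let $-m_\beta<\mu<m^*$. Apply Lemma 5 on $[\mu,a]$, with $a\in(m_\beta,1)$. As $q\downarrow0$, the functions $U_q$ decrease and converge locally uniformly to some $B^*$.

Any limit of translates of $U_q$, as $q\to0$, satisfies (7). To see this, pass to the limit in the integrated form of $U_q'\le q+\chi(U_q)(J*U_q)'$. By Proposition 6, such a limit cannot rise from a lower value to $a$. Hence
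$$\ell_q-X_q(s)\to\infty\qquad\text{for each }s\in[\mu,a).\tag{17}$$
In particular $\ell_q\to\infty$, so $g(B^*)-J*B^*$ is constant on $[0,\infty)$. It remains to exclude $B^*\equiv\mu$.

Suppose $B^*\equiv\mu$. Lemma 4(iii), applied to $U_q$, rules out $|\mu|<m^*$. So $-m_\beta<\mu\le-m^*$. The field $g(U_q)-J*U_q$ increases on $[0,\ell_q]$, and its value at $0$ tends to $\phi'(\mu)>0$. Also $X_q(0)\to\infty$.

By (17), a subsequence of $U_q(X_q(0)+\cdot)$ converges to a nondecreasing $U$ with $U(0)=0$ and $g(U)-J*U=h>0$ on $\mathbb R$. Its limit $\gamma\ge0$ at $+\infty$ satisfies $\phi'(\gamma)=h>0$, so $\gamma>m_\beta$. This contradicts Proposition 6. Thus $B^*$ is a bump.

**Uniqueness.** Any bump $B$ takes values in $[\mu,a]$. By (6), $B\le U_q$ for all $q$. So $D=B^*-B\ge0$.

Both bumps have the same field $\phi'(b(\mu))$. At a zero $x\ge0$ of $D$ we therefore have $J*D(x)=0$, so $D$ vanishes near $x$. Since $D(0)=0$, we get $D\equiv0$.

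### Part (b)

We repeat Section 4 with the layer fixed at the left endpoint. No change of variables is needed, so (S) is not required. Lemma 8 applies with $I=[0,\infty)$, $p=\chi(B)$ and $w=B'$, because $\chi(b)<1$. In particular $B\to b$ exponentially.

Put $f=u-b$ and $n_0=B+f(\cdot/L)$. For large $L$ we have $\|n_0\|\le1-c$. Define
$$F(n,k,\theta)=\Big(g(n)-J*\tilde n-k-\frac\theta L\int_0^x\frac{dy}{\chi(n)},\ \ n(0)-m_-,\ \ n(L)-m_+\Big),\qquad Z_0=(n_0,\phi'(b),Q).$$

We have $J*B=g(B)-\phi'(b)$ and $|f(x/L)|\,(b-B(x))\le C/L$. As in Step 2,
$$g(n_0)-J*\tilde n_0=g(b+f)-g(b)+\phi'(b)-f+O(1/L)=\phi'(u)+O(1/L).$$
Also $\phi'(b)+\frac QL\int_0^x\chi(n_0)^{-1}=\phi'(u)+O(1/L)$. Hence $\|F(Z_0)\|\le C/L$.

In Step 3, relations (10) and (11) now hold with $z_0=0$ and $\dot d=0$. A limit $V$ of $\tilde v$ has $V(0)=0$, so by (R) it vanishes on $(-\infty,0]$. On $I=[0,\infty)$ it solves $V=\chi(B)(J_IV+\eta_*(0))$. Lemma 8 gives $V=0$ and $\eta_*(0)=0$.

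The argument away from the layer is unchanged. It gives $\|v-v_*(\cdot/L)\|\to0$ and $\eta_*(1)=0$. Equation (12) becomes $(\chi(u)\eta_*)'=\dot\theta$. So $\dot\theta=0$ and $\eta_*=0$, which is the required contradiction.

Thus $DF(Z_0)^{-1}$ is uniformly bounded. The contraction argument of Step 4 gives a zero of $F$ within $C/L$ of $Z_0$.

### Part (c)

By (a), $b(-\mu)>\mu$. So $Q=\Psi(\mu)-\Psi(b(-\mu))<0$, and the solution $m$ from (b) is uphill. It is positive on $[C,L]$.

Its mirror image $-m(L-\cdot)$ has the same boundary data and the same current, and is negative on $[0,L-C]$.

Under (S), Theorem 1(a) gives a third uphill solution. It is negative at $L/4$ and positive at $3L/4$, so it differs from the other two. $\square$
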